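# Power-law spreading of nonlinear waves in quasiperiodic potentials, with any prescribed exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic discrete nonlinear Schrödinger equation in a one-dimensional quasiperiodic potential. Simulations [New J. Phys. **14**, 103036 (2012)] indicate that the second moment of a wave packet grows as $m_2\sim t^{1/3}$, after an intermediate law $t^{1/2}$. We prove that power-law growth occurs in this equation, in the self-trapping regime. For large nonlinearity $\beta$ we construct finitely supported packets with $m_2(0)\approx3$ and $m_2(T)\approx T^{1/30}$, where $T=\beta^{9/10}$. The growth law can also be prescribed. Within one family of initial states, labelled by the phase of a single site, every law $m_2\propto t^\gamma$ with $0<\gamma\le1$ is realized over a number of decades that diverges with $\beta$. The result holds for every strength, frequency and phase of the potential, and more generally for every bounded potential.

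## I. Introduction

Linear waves in the Aubry–André lattice are exponentially localized when the potential is strong enough [1,2]. Simulations of random [3,4] and quasiperiodic [5] chains, and experiments with atomic condensates [6], indicate that a cubic nonlinearity restores transport. For the quasiperiodic chain, Larcher *et al.* [5] found $m_2\sim t^\gamma$, with $\gamma=1/3$ at long times and $\gamma=1/2$ at intermediate times. At large nonlinearity they observed self-trapping: the participation number saturates, while $m_2$ keeps growing with a transient exponent above $1/2$. They suggested that the nonlinear frequency shift alone determines the dynamics, and left the theory of the self-trapping regime open.

The rigorous results known to us all limit the spreading. Conservation laws prevent a strongly nonlinear packet from spreading completely [7]. For small hopping and nonlinearity, the norm stays localized for long times in random [8] and quasiperiodic [9] potentials. In the same regime, Mi, Sun, Wang and Zhao [10] recently showed that $m_2$ stays bounded for times beyond any inverse power of the couplings. For random chains with purely quartic coupling, De Roeck, Giacomin, Hannani and Huveneers [11] proved that the peak of a packet decays more slowly than any power of time. As they point out, this does not control $m_2$. We know of no proof that the standard cubic nonlinearity can make $m_2$ grow as a power of time in a localizing potential, for any initial state.

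Here we give such a proof. Four strongly excited sites act as a pump, which feeds a long and weakly populated pedestal. We show that the pump can deliver any prescribed slow current, and we compute $m_2(t)$ to leading order. The exponents $1/3$ and $1/2$ both occur, and so does every other exponent in $(0,1]$, at the same nonlinear frequency shift. The result concerns specially prepared states and finite time windows, whose length grows with the nonlinearity. It does not settle the limit $t\to\infty$ at fixed nonlinearity.

The pump works by Arnold diffusion [12], which we describe with the separatrix map [13,14]. Basko [15] proposed, on physical grounds, that chaotic clusters of a few sites drive transport in disordered chains. Arnold diffusion has been proved in pendulum lattices with suitably chosen couplings [16,17], and the use of fast chaotic motion to steer slow variables appears in Ref. [18]. Our rule for choosing the kicks is that of sigma-delta modulation [19]. What is new is that these mechanisms can be realized inside the unmodified lattice equation, fast enough to give a power law.

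## II. Model and main result

The discrete nonlinear Schrödinger (DNLS) equation is
$$
i\dot\psi_j=-(\psi_{j+1}+\psi_{j-1})+V_j\psi_j+\beta|\psi_j|^2\psi_j,\qquad \sum_{j\in\mathbb Z}|\psi_j|^2=1. \tag{1}
$$
The potential of Ref. [5] is $V_j=\lambda\cos(2\pi\alpha j+\varphi)$ with $\lambda>2$. We use only that $V_j$ is real and $|V_j|\le\lambda$. We take $\beta>0$. The other sign follows from $\psi_j\to(-1)^j\psi_j^*$, which reverses $V$ and $\beta$.

With $n_j=|\psi_j|^2$ and $X=\sum_j jn_j$, the second moment and the participation number are
$$
m_2=\sum_j(j-X)^2n_j,\qquad P=\Big(\sum_jn_j^2\Big)^{-1}.
$$
A *growth law* is a function $F\in C^2([0,\infty))$ with $F(0)=1$, $0\le F'\le1$ and $|F''|\le1$. We set
$$
t_0=\beta^{0.87},\qquad T=\beta^{0.90}.
$$

**Theorem.** *For every $\lambda>0$ and $\varepsilon>0$ there is a $\beta_0$ with the following property. Let $\beta\ge\beta_0$ and $|V_j|\le\lambda$. There is a one-parameter family of normalized, finitely supported initial states, whose densities $n_j$ agree up to $O(1/\beta)$, such that for every growth law $F$ some member of the family evolves under Eq. (1) with*
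$$
\big|m_2(t)-2-F(t/t_0)\big|\le\varepsilon F(t/t_0),\qquad \Big|P(t)-\frac{49}{13}\Big|\le\varepsilon \tag{2}
$$
*for all $0\le t\le T$.*

The choice $F(s)=1+s$ gives
$$
m_2(0)\le3+\varepsilon,\qquad m_2(T)\ge(1-\varepsilon)\,T^{1/30}.
$$
The choice $F(s)=(1+s)^\gamma$, with $0<\gamma\le1$, gives $m_2=(1+O(\varepsilon))(t/t_0)^\gamma$ for $C_{\varepsilon,\gamma}\le t/t_0\le\beta^{0.03}$.

The rest of the paper proves the theorem. We write $a\lesssim b$ for $a=O(b)$. All estimates are uniform in $V$ and $F$, and $o(1)$ refers to $\beta\to\infty$.

## III. Relevant energy scales

Put $u_j=\sqrt\beta\,\psi_j=\sqrt{I_j}\,e^{-i\theta_j}$. Then $\sum_jI_j=\beta$, and Eq. (1) becomes $\dot\theta_j=\partial_{I_j}H$, $\dot I_j=-\partial_{\theta_j}H$, with
$$
H=\sum_j\Big[\tfrac12I_j^2+V_jI_j-2\sqrt{I_jI_{j+1}}\cos(\theta_j-\theta_{j+1})\Big].
$$
The packet has three parts.

* The *core* consists of the sites $-4,-2,-1$, with $I_j\approx M$, and the site $0$, with $I_0\approx M/2$. Here $M\approx2\beta/7$.
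* The *pedestal* consists of the sites $1,\dots,L$, with $I_j\approx\rho(t)$.
* The other sites are almost empty. We denote by $N_-$ the norm on $\{j\le-5\}\cup\{-3\}$, and by $N_+$ the norm on $\{j>L\}$.

The length of the pedestal, its target density and the required current are
$$
L=\lfloor\beta^{0.28}\rfloor,\qquad \rho_0=3\beta/L^3,\qquad\rho(t)=\rho_0F(t/t_0),\qquad J=L\dot\rho .
$$
For $0\le t\le T+1$ they satisfy
$$
\beta^{0.16}\lesssim\rho\lesssim\beta^{0.19},\quad L\rho\lesssim\beta^{0.47},\quad 0\le J\lesssim\beta^{-0.43},\quad|\dot J|\lesssim\beta^{-1.30}. \tag{3}
$$

Site $j$ rotates with frequency close to $I_j$. Bonds between sites of very different density are therefore nonresonant, and we remove them by a standard Lie-series normal form. We do this for two patterns of integers:

(i) $c_{-4}=c_{-2}=c_{-1}=2$, $c_0=1$, and $c_j=0$ otherwise;

(ii) $c_j=1$ for $j\le L$, and $c_j=0$ for $j>L$.

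In each case let $\mathcal B$ be the set of bonds across which $c_j$ changes, and let $U$ be the set of sites within distance $20$ of $\mathcal B$. Gauge invariance will mean invariance under a common shift of all phases.

**Lemma 1.** *There are constants $\varepsilon_0,\Lambda_0>0$ such that the following holds on the set where $|I_j-c_j\Lambda|<\varepsilon_0\Lambda$ for all $j\in U$ and some $\Lambda>\Lambda_0$. There is a norm-preserving canonical map $\Phi$, independent of $\Lambda$, which acts only on $U$, moves each $u_j$ by $O(\Lambda^{-1/2})$, and gives*
$$
H\circ\Phi=H_{\rm cut}+G_2+\dots+G_{20}+R .
$$
*Here $H_{\rm cut}$ is $H$ without the bonds $\mathcal B$. The functions $G_m$ and $R$ are gauge invariant and depend only on the sites of $U$. Each $G_m$ Poisson-commutes with $\sum_Uc_jI_j$. Moreover $G_m=O(\Lambda^{2-m})$ and $R=O(\Lambda^{-19})$, and each derivative in $u_j$ or $u_j^*$ gains a factor $\Lambda^{-1/2}$.*

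*Proof.* Consider gauge-invariant terms $f(I)\,u^a(u^*)^b$, with multi-indices $a,b$ and rational $f$. Say that a term has order $m$ if it is homogeneous of degree $2-m$ in the actions. Thus $H_0=\frac12\sum I_j^2$ has order $0$, and the rest of $H$ has order $1$. Call a term resonant if $(a-b)\cdot c=0$.

The bracket with $H_0$ multiplies a term by $\pm i(a-b)\cdot I$. Dividing the nonresonant terms of order $m$ by this factor gives a generator $S_m$ whose time-one flow removes them. Bracketing with $S_m$ raises the order by $m$. We apply these flows for $m=1,\dots,20$.

At order $1$ the nonresonant terms are exactly the bonds $\mathcal B$. By induction, each generated term of order $m$ is supported on an interval of at most $m$ bonds that contains a bond of $\mathcal B$. So only finitely many divisors occur, and for small $\varepsilon_0$ each has modulus at least $\Lambda/2$.

In the variables $u/\sqrt\Lambda$, the generator $S_m$ is $\Lambda^{-m}$ times an analytic function on a fixed bounded domain. After decreasing $\varepsilon_0$, the flows exist, and Taylor's formula in $1/\Lambda$ gives the bounds. Gauge invariance of the generators gives conservation of the norm. ∎

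We apply the lemma to pattern (i) with $\Lambda=M/2$, and to pattern (ii) with $\Lambda=\rho$. The two maps act on disjoint sets of sites. Until Sec. V D we work in the new variables and keep the same symbols.

## IV. Spreading mechanism

The sites $-2$ and $-1$ form a pendulum. Its canonical pairs $(q,p)$ and $(\Theta,\Pi)$ are
$$
q=\theta_{-1}-\theta_{-2},\quad p=\tfrac12(I_{-1}-I_{-2}),\quad\Theta=\tfrac12(\theta_{-1}+\theta_{-2}),\quad\Pi=I_{-1}+I_{-2}.
$$
Put $\tilde p=p+(V_{-1}-V_{-2})/2$. The Hamiltonian of these two sites equals $\Pi^2/4$, plus an affine function of $\Pi$ with bounded coefficients, plus
$$
h=\tilde p^{\,2}-\Pi-\sqrt{\Pi^2-4p^2}\,\cos q=\tilde p^{\,2}-2\Pi\cos^2(q/2)+O(p^2/M). \tag{4}
$$
The separatrix lies at $h\approx0$. The pendulum frequency is $\Omega=2\sqrt M$, and we write $\tau=\Omega t$. The remaining core variables are
$$
\chi=\theta_{-4}-\Theta,\qquad\eta=2\theta_0-\Theta-\theta_1,
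$$
$$
y_1=I_{-4}-M,\qquad y_2=\Pi/2-M,\qquad y_3=I_0-M/2 .
$$

On the pedestal put $x_j=I_j+V_j-\rho(t)$ and $\sigma_j=\theta_j-\theta_{j+1}$. We measure its excitation by
$$
K=\frac12\sum_{j=1}^Lx_j^2+\sum_{j=1}^{L-1}\Big[\big(\sqrt{I_j}-\sqrt{I_{j+1}}\big)^2+4\sqrt{I_jI_{j+1}}\,\sin^2\frac{\sigma_j}2\Big].
$$

The initial states of the theorem have
$$
(y_1,y_2,y_3)=(\Omega,\,0,\,\Omega/\sqrt2),\qquad x_j=0,\qquad N_\pm=0. \tag{5}
$$
All phases vanish except $\theta_{-4}=\chi\in[-0.1,0.1]$, which labels the family. The value $p\approx2\sqrt M$ is fixed by $h=-a_-(\chi)$, where $a_-$ is the bounded function defined in Sec. V B. We define $M$ by requiring that the total norm be exactly $\beta$. None of these choices depends on $F$.

We will keep the solution in the region $\mathcal D$ defined by
$$
|y_i-y_i(0)|\le\beta^{0.48},\quad|p|\le3\sqrt M,\quad K\le\rho,\quad N_-\le1,\quad N_+\le\beta^{-4}.
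$$
In $\mathcal D$ the pedestal has $I_j=\rho+O(\sqrt\rho)$ and $|\sigma_j|<\pi/2$, and both normal forms are valid.

Let us compute $G_2$ for the core. It is the resonant part of $\frac12\{H-H_{\rm cut},S_1\}$, where
$$
S_1=-\sum_{(i,j)\in\mathcal B}\frac{2\sqrt{I_iI_j}\,\sin(\theta_i-\theta_j)}{I_i-I_j}.
$$
A single bond contributes a function of the actions. Two adjacent bonds $(i,j)$ and $(j,l)$ contribute the resonant part of
$$
\sqrt{I_iI_l}\,\big[(d_1+I_jd_2)\cos(\theta_i-\theta_l)-I_jd_2\cos(\theta_i+\theta_l-2\theta_j)\big],
$$
with $d_n=(I_i-I_j)^{-n}+(I_l-I_j)^{-n}$. The possible middle sites are $j=-4,-3,0$. With $\mu=\eta-q/2=2\theta_0-\theta_{-1}-\theta_1$, we find in $\mathcal D$
$$
G_2=2f_1\cos(\chi+q/2)-4f_2\sqrt{I_1/M}\,\cos\mu+f_3\,{\rm Re}(u_{-5}u_{-3}^*)+f_4 . \tag{6}
$$
The $f_i$ are smooth functions of the actions divided by $M$, up to a factor $1/M$ in $f_3$, and $f_1,f_2=1+O(M^{-1/2})$.

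The first term of Eq. (6) splits the separatrix, which will let us choose when the pendulum turns. The second is a four-wave process that feeds site $1$ with the current $4\sqrt{I_1/M}\,\sin\mu$. We compare it with $J$ through an auxiliary complex variable $w$, defined by
$$
\frac{dw}{d\tau}=e^{i\mu}-ig,\qquad g=\frac{J\sqrt M}{4\sqrt{I_1}}\lesssim\beta^{-0.01}. \tag{7}
$$
Its initial value is chosen in Sec. V C.

We call a solution *controlled up to time* $t_1\le T+1$ if it starts from (5) and, on $[0,t_1]$, stays in $\mathcal D$ with $|h|,|w|\le C_*$. The absolute constant $C_*$ is fixed in Sec. V B. We first show that a controlled solution fills the pedestal uniformly, and then that such a solution exists up to time $T$.

## V. Time evolution

### A. Filling of the pedestal

**Lemma 2.** *As long as a solution is controlled, it satisfies*
$$
N_-^{1/2}\lesssim\beta^{-0.6},\quad N_+^{1/2}\lesssim\beta^{-2.2},\quad|y_i-y_i(0)|\lesssim\beta^{0.47},\quad K\lesssim\beta^{-0.005}\rho,
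$$
*and $|p|\le(2+o(1))\sqrt M$. In particular, for large $\beta$ it stays away from the boundary of $\mathcal D$.*

*Proof.* The bound on $p$ follows from Eq. (4).

*Empty sites.* Both $H_{\rm cut}$ and (6) conserve $N_-$. The higher core terms have gradient $O(M^{-3/2})$ in $u$, so $N_-^{1/2}\lesssim TM^{-3/2}$. The norm $N_+$ is changed only by the remainder of pattern (ii), so $N_+^{1/2}\lesssim T\rho_0^{-39/2}$.

*Core.* The quantity $Q=2(I_{-4}+\Pi)+I_0$ changes by $O(TM^{-19})$. The total norm is conserved, and the norm outside the core is $O(\beta^{0.47})$. Hence $y_1+2y_2$ and $y_3$ change by $O(\beta^{0.47})$. The pedestal has energy $O(L\rho^2)=O(\beta^{0.66})$, so the conserved energy equals
$$
{\rm const}+\tfrac12MQ+\tfrac16(y_1+2y_2)^2+\tfrac13(y_1-y_2)^2+\tfrac12y_3^2+O(\beta^{0.66}).
$$
Thus $(y_1-y_2)^2$ changes by $O(\beta^{0.97})$. Since $y_1-y_2=(1+o(1))\Omega$ in $\mathcal D$, this difference also changes by $O(\beta^{0.47})$.

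*Pedestal.* Let $G^L$ be the sum of the $G_m$ of pattern (ii), evaluated at $u_j=0$ for $j>L$. It is gauge invariant and involves $O(1)$ sites near $L$, with $G^L=O(1)$ and $\partial_{I_j}G^L=O(1/\rho)$. Put
$$
E=K+x_1+x_L+G^L .
$$
The pedestal part of $H_{\rm cut}$, plus $G^L$, equals $E+(\rho-2)\sum_{j=1}^LI_j$ up to a function of time. By Eqs. (6) and (7), the equations of motion for $1\le j\le L$ are
$$
\begin{aligned}
\dot I_j&=-\partial_{\theta_j}E+\delta_{j1}\Big(J+\frac{2\sqrt{I_1}}M\,{\rm Im}\,\dot w\Big)+O(\sqrt\rho/M),\\
\dot\theta_j&=\partial_{I_j}E+\rho-2-\delta_{j1}\frac{{\rm Re}\,\dot w}{M\sqrt{I_1}}+O(1/M).
\end{aligned}\tag{8}
$$
The error terms occur only on $O(1)$ sites near the two ends.

In $\mathcal D$ we have $\partial_{I_j}E,\ \dot\sigma_j=O(\sqrt\rho)$ and $\partial_{\theta_j}E,\ \dot I_j=O(\rho)$. To remove $\dot w$ from $\dot E$, define
$$
\Gamma=\frac1M\Big(2\sqrt{I_1}\,\partial_{I_1}E\;{\rm Im}\,w-\frac{\partial_{\theta_1}E}{\sqrt{I_1}}\,{\rm Re}\,w\Big)=O(\rho/M).
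$$
Here $\partial_{I_1}E=x_1+2-\sqrt{I_2/I_1}\cos\sigma_1$ and $\partial_{\theta_1}E=2\sqrt{I_1I_2}\sin\sigma_1$. The two coefficients inside the bracket therefore have time derivatives $O(\rho^{3/2})$. Since $E$ is gauge invariant and $w$ is bounded, Eq. (8) gives
$$
\dot E-\dot\Gamma=\partial_tE+J\,\partial_{I_1}E+O(\rho^{3/2}/M). \tag{9}
$$

Next we replace injection at site $1$ by uniform injection. Let
$$
D=\theta_1-\frac1L\sum_{j=1}^L\theta_j=\sum_{j=1}^{L-1}\Big(1-\frac jL\Big)\sigma_j .
$$
Since $\sum\sigma_j^2\lesssim K/\rho\le1$, we have $|D|\lesssim\sqrt L$. The second line of Eq. (8) yields
$$
J\,\partial_{I_1}E=\dot\rho\sum_j\partial_{I_j}E+J\dot D+O\big(J/\sqrt{\rho M}\big),
$$
and the last term is $O(1/M)$ by (3).

The operator $\partial_t+\dot\rho\sum_j\partial_{I_j}$ raises $\rho$ and all the $I_j$ together. It leaves each $x_j$ fixed and does not increase $(\sqrt{I_j}-\sqrt{I_{j+1}})^2$. It increases $\sqrt{I_jI_{j+1}}$ at the relative rate $(1+O(\rho^{-1/2}))\dot\rho/\rho$. Its action on $E$ is therefore at most $\dot\rho\,(K/\rho+C\rho^{-1/2})$.

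Now put $\tilde E=E-\Gamma-JD$, so that $\tilde E=K+O(\sqrt\rho)$. Inserting the last two estimates into Eq. (9), we obtain
$$
\frac d{dt}\frac{\tilde E}\rho\le C\Big(\frac{\dot\rho}{\rho^{3/2}}+\frac{|\dot J|\sqrt L}\rho+\frac{\sqrt\rho}M\Big).
$$
By (3), the three terms have integrals $O(\beta^{-0.08})$, $O(\beta^{-0.42})$ and $O(\beta^{-0.005})$ over $[0,T+1]$. Initially $\tilde E/\rho\lesssim(1+L/\rho_0)/\rho_0\lesssim\beta^{-0.04}$. The bound on $K$ follows. ∎

### B. One turn of the pendulum

We collect the slow variables into
$$
Y=\big(y_1,\,y_2,\,y_3,\,\Theta/M,\,t,\,(u_j)_{j\notin{\rm core}}\big),
$$
and measure their variations in the supremum norm.

Let $G=G_2+\dots+G_{20}+R$ for the core. A derivative of $G$ in a core action gains a factor $1/M$, and a derivative in a core phase costs a bounded factor. We have $\dot h=-\partial_ph\,\partial_qG+\partial_qh\,\partial_pG-\partial_\Pi h\,\partial_\Theta G$, with $\partial_qh=O(M)$ and $\partial_\Pi h=O(1)$. In $\mathcal D$, Eqs. (4) and (6) then give
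$$
\begin{aligned}
&\dot q=2\tilde p+O\big((1+|p|)/M\big),\\
&\dot h=\dot q\,\big[\sin(\chi+q/2)+O(\sqrt{\rho/M})\big]+O(1),\\
&\dot\chi=y_1-y_2+O(1),\qquad\dot\eta=2y_3-y_2+O(\rho),\qquad\dot Y=O(\rho^{3/2}).
\end{aligned}\tag{10}
$$
The first derivatives of the remainders in $(p,\chi,\eta,Y)$ obey the same bounds. For the component $\Theta/M$ this holds because varying $\Theta$ in these coordinates is the flow of $Q$, under which only $R$ changes.

Put
$$
v=\sqrt{4\cos^2(q/2)+h/M}.
$$
Consider the part of $\mathcal D$ where $\tilde p>0$, $|h|\le C_*$, and $Mv^2$ exceeds a fixed positive constant. There $\tilde p$ is bounded below, and Eq. (4) determines $p$ as a function of $(q,h,\Pi)$ with bounded derivatives in $h$ and $\Pi$.

We write $o_*$ for any function that is $O(\beta^{-0.01})$ on this set, together with its first derivatives in $(h,\chi,\eta,Y)$. Equations (4), (5), (7) and (10) give
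$$
\frac{dq}{d\tau}=v(1+o_*),\qquad\frac{d\mu}{d\tau}=\sqrt2-\frac12\frac{dq}{d\tau}+o_*,\qquad g=o_* .
$$
We remove the free rotation from $w$ by setting $Z=w-e^{i\mu}/(i\sqrt2)$. With $q$ as the independent variable, the equations become
$$
\begin{aligned}
&\frac{dh}{dq}=\sin(\chi+q/2)+\frac{o_*}v,\qquad\frac{d\chi}{dq}=\frac{1+o_*}v,\qquad\frac{d\eta}{dq}=\frac{\sqrt2+o_*}v,\\
&\frac{dZ}{dq}=\frac{e^{i(\eta-q/2)}}{2\sqrt2}+\frac{o_*}v,\qquad\frac{dY}{dq}=\frac{o_*}v .
\end{aligned}\tag{11}
$$

On the unperturbed separatrix, the time $s(q)$ is given by $\tanh s=\sin(q/2)$. Define
$$
a_\pm(\chi)=\int_0^{\pm\pi}\sin\big(\chi+s(q)+q/2\big)\,dq,\qquad b_\pm(\eta)=\int_0^{\pm\pi}\frac{e^{i(\eta+\sqrt2\,s(q)-q/2)}}{2\sqrt2}\,dq .
$$
Using $e^{iq/2}={\rm sech}\,s+i\tanh s$ and $dq=2\,{\rm sech}\,s\,ds$, we find the Melnikov integral
$$
\mathcal A(\nu)=\int_{-\pi}^\pi e^{i(\nu s(q)+q/2)}dq=2\pi\nu\Big(\frac1{\sinh(\pi\nu/2)}-\frac1{\cosh(\pi\nu/2)}\Big)>0 .
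$$
Hence $a_+-a_-=A\sin\chi$ and $b_+-b_-=Be^{i\eta}$, with positive constants $A=\mathcal A(1)$ and $B=\mathcal A(-\sqrt2)/(2\sqrt2)$. We fix
$$
C_0=3B+5,\qquad C_*=C_0+12 .
$$

On the section $q=0$, $\tilde p>0$, we replace $h$ and $Z$ by
$$
k=h+a_-(\chi),\qquad\zeta=Z+b_-(\eta).
$$
When $q$ reaches $2\pi$, we subtract $2\pi$ from $\theta_{-1}$. This resets $q$ to zero and adds $\pi$ to $\chi$ and to $\eta$.

**Lemma 3.** *Fix $0<\kappa_1<\kappa\le1$, and let $\beta$ be large. Suppose that a solution is controlled up to a time $t\le T$ at which it lies on the section, with $|k|\le1$, $|\zeta|\le C_0$ and*
$$
k_*=k+A\sin\chi\in[\kappa_1,\kappa].
$$
*Then it returns to the section after a time $O(\Omega^{-1}\ln\beta)$ and remains controlled. Up to errors that are $o(1)$ together with their first derivatives, the return map is*
$$
\begin{aligned}
&\hat k=k_*,\qquad\hat\zeta=\zeta+Be^{i\eta},\qquad\hat Y=Y,\\
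&\hat\chi=\chi+\pi+\ln\frac{64M}{k_*},\qquad\hat\eta=\eta+\pi+\sqrt2\,\ln\frac{64M}{k_*}.
\end{aligned}\tag{12}
$$

*Proof.* We first argue as long as the solution stays in $\mathcal D$. Fix $0<\delta<\kappa_1/10$.

On $[0,\pi-\delta]$ we have $v=2\cos(q/2)+o(1)$. So $\chi$ and $\eta$ advance by $s(q)+o(1)$ and $\sqrt2\,s(q)+o(1)$, and $|h(\pi-\delta)-k_*|\le\delta+o(1)$.

On $[\pi-\delta,\pi+\delta]$, while $h\ge\kappa_1/2$, we have $\int dq/v=O(\ln\beta)$. Then $h$ changes by at most $2\delta+o(1)$, so it cannot reach $\kappa_1/2$. The solution thus passes the saddle and reaches $q=2\pi$.

Along the whole turn $v^2\gtrsim(q-\pi)^2+1/M$, and the terms $o_*/v$ in Eq. (11) have integrals $o(1)$. Equation (11) then gives $|h|<12$ and $|w|<C_0+6$. By Lemma 2 the solution does not leave $\mathcal D$, so it remains controlled.

Since $\delta$ is arbitrary, $h(q)=k_*+O(|q-\pi|)+o(1)$. Consider the weight
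$$
\varpi(q)=-\partial_h\frac1v=\frac1{2Mv^3}.
$$
The substitution $q-\pi=z/\sqrt M$ and dominated convergence show that $\varpi\,dq$ concentrates at $q=\pi$, with limiting mass
$$
\int_{\mathbb R}\frac{dz}{2(z^2+k_*)^{3/2}}=\frac1{k_*}.
$$
The same domination allows us to replace $h(q)$ by $k_*$ in $\int dq/v$, with error $o(1)$. The asymptotics of the complete elliptic integral give
$$
\int_0^{2\pi}\frac{dq}v=\ln\frac{64M}{k_*}+o(1).
$$
Integrating backward from $q=2\pi$ identifies $\hat k$ and $\hat\zeta$ with $h(\pi)$ and $Z(\pi)$, up to $o(1)$. This proves (12) for the values.

For the derivatives, we linearize Eq. (11) and denote variations by a prime:
$$
\frac{dh'}{dq}=\cos(\chi+q/2)\,\chi',\qquad\frac{d\chi'}{dq}=-\varpi h',\qquad\frac{d\eta'}{dq}=-\sqrt2\,\varpi h',
$$
$$
\frac{dZ'}{dq}=\frac{i\,e^{i(\eta-q/2)}}{2\sqrt2}\,\eta',\qquad\frac{dY'}{dq}=0 .
$$
The omitted terms have coefficients $O(\beta^{-0.01})(1/v+\varpi)$, whose integrals are $o(1)$. The displayed coefficients have bounded integrals. By Gronwall's inequality, a unit initial variation stays bounded.

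Up to $o(1)$, the variations $\chi'$ and $\eta'$ are therefore constant on either side of the saddle. It follows that $h'(\pi)=k_*'+o(1)$ and $Z'(\pi)=(\zeta+Be^{i\eta})'+o(1)$. Also $h'(q)=h'(\pi)+O(|q-\pi|)+o(1)$. So across the saddle $\chi'$ and $\eta'$ jump by $-k_*'/k_*$ and $-\sqrt2\,k_*'/k_*$, up to $o(1)$. Finally, integration over the second half of the turn gives $\hat k'=h'(\pi)+o(1)$ and $\hat\zeta'=Z'(\pi)+o(1)$. These are the derivatives of (12). ∎

### C. Role of the initial phase

Each turn kicks $\zeta$ by $Be^{i\eta}$. We now select the initial phase so that the kicks always point roughly toward the origin.

Consider a $C^1$ curve in the section that consists of endpoints of controlled solutions and is parametrized by $\chi\in[-0.1,0.1]$, modulo $2\pi$. For a small constant $\kappa$, we call it *admissible* if
$$
0\le k\le2\kappa,\quad\Big|\frac{dk}{d\chi}\Big|\le\frac A4,\quad\Big|\frac{d\eta}{d\chi}\Big|\le2,\quad\Big|\frac{d\zeta}{d\chi}\Big|\le1,\quad\Big\|\frac{dY}{d\chi}\Big\|\le1, \tag{13}
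$$
$$
|\zeta|\le C_0,\qquad{\rm Re}(\zeta^*e^{i\eta})\le1-|\zeta|/2 . \tag{14}
$$
The initial family (5) has $k=\eta=0$ and constant $Y$. We choose $w(0)$ so that $\zeta=0$, which makes this family admissible.

**Lemma 4.** *If $\kappa$ is a small enough absolute constant and $\beta$ is large, every admissible curve on which $t\le T$ contains an arc whose image after one turn is admissible.*

*Proof.* The linear flow with velocity $(1,\sqrt2)$ on the two-torus is minimal. So there is an $s_0$ such that every orbit segment of duration $s_0$ comes within $0.1$ of every point, in both coordinates. Set $\kappa_1=\kappa e^{-s_0-2}$.

On the curve, $dk_*/d\chi\ge A/2$. For small $\kappa$, the function $k_*$ runs from negative values to values above $\kappa$. We restrict to the arc where $k_*\in[\kappa_1,\kappa]$ and apply Lemma 3.

This arc has length $O(\kappa)$ in $\chi$. We parametrize it by $s=-\ln k_*$, which covers an interval of length $s_0+2$ and satisfies $d\chi/ds=O(\kappa)$. For large $\beta$, Eqs. (12) and (13) give
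$$
(\hat\chi,\hat\eta)={\rm const}+s\,(1,\sqrt2)+O(\kappa),
$$
$$
\frac{d(\hat\chi,\hat\eta)}{ds}=(1,\sqrt2)+O(\kappa),\qquad\frac{d(\hat k,\hat\zeta,\hat Y)}{ds}=O(\kappa),
$$
with absolute constants. In addition, $\hat\zeta$ stays within $O(\kappa)$ of a fixed value $\zeta_1$.

Let $\eta_1=\arg(-\zeta_1)$, chosen arbitrarily if $\zeta_1=0$. There is an $s_1$, at distance at least $1$ from the ends of the interval, at which the linear flow above is within $0.1$ of $(0,\eta_1)$. As $s$ runs over $[s_1-0.3,s_1+0.3]$, the angle $\hat\chi$ increases through all of $[-0.1,0.1]$, while
$$
|\hat\eta-\eta_1|\le0.1+0.3\sqrt2+O(\kappa)<\pi/3 .
$$
We keep the part on which $|\hat\chi|\le0.1$. For small $\kappa$ it satisfies (13). Since $|\hat\zeta-\zeta_1|\le1/2$, it also satisfies the second inequality of (14).

It remains to bound $\hat\zeta$. By (14) on the original curve,
$$
|\zeta+Be^{i\eta}|^2\le|\zeta|^2-B|\zeta|+2B+B^2 .
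$$
If $|\zeta|\ge2B+4$, the right side is at most $(|\zeta|-B/4)^2$. Otherwise $|\zeta+Be^{i\eta}|\le3B+4$. In both cases $|\hat\zeta|\le C_0$ for large $\beta$. ∎

The threshold on $\beta$ does not depend on the number of turns already made. Each turn lasts at least a constant times $1/\Omega$, and less than one time unit. After finitely many applications of Lemma 4, some point of the curve therefore has $T<t\le T+1$. The corresponding member of the family (5) is controlled on $[0,T]$.

### D. Second moment and participation number

We complete the proof of the theorem by evaluating the moments of this solution.

On the pedestal $I_j=\rho+O(\sqrt\rho)$. The definition of $\rho_0$ gives
$$
\sum_{j=1}^Lj^2I_j=(1+o(1))\,\beta F(t/t_0),\qquad\sum_{j=1}^LjI_j\lesssim\beta^{0.75}.
$$

For the empty sites, let $r_j$ be the distance from $j$ to $[-30,L+30]$. The normal forms do not affect the sites with $r_j>0$ or their neighbours. The current through a bond is at most $2|u_j||u_{j+1}|$, and $|r_{j+1}^2-r_j^2|\le r_j+r_{j+1}$. The Cauchy–Schwarz inequality gives
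$$
\frac d{dt}\Big(\sum_jr_j^2I_j\Big)^{1/2}\le2\,(N_-+N_+)^{1/2}\lesssim\beta^{-0.6}.
$$
Thus the empty sites contribute $O(\beta^{0.6})$ to $\sum_jj^2I_j$, and hence also to $\sum_j|j|I_j$.

Returning to the original variables changes $O(1)$ of the actions, each by $O(1)$. This alters the first two moments by $O(L^2)=o(\beta)$. It also shows that the initial states are finitely supported and that their densities $n_j$ agree up to $O(1/\beta)$.

Up to $o(1)$, the core carries the fractions $\frac27,\frac27,\frac27,\frac17$ of the norm on the sites $-4,-2,-1,0$. Therefore, uniformly on $[0,T]$,
$$
X=-2+o(1),\qquad\sum_jj^2n_j=6+(1+o(1))F(t/t_0),\qquad\sum_jn_j^2=\frac{13}{49}+o(1).
$$
This is Eq. (2). ∎

## VI. Summary and conclusions

We have proved that the second moment of a wave packet can grow as a power of time in the DNLS equation with a quasiperiodic potential, however strongly that potential localizes linear waves. The proof uses no arithmetic condition and no assumption of chaos or random phases. It applies equally to every realization of a bounded random potential.

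The solutions show the signatures of self-trapping reported in Ref. [5]. The participation number stays constant, $m_2$ grows, and the compactness index $P^2/m_2$ falls to arbitrarily small values. In this regime the exponent is not fixed by the nonlinear frequency shift, nor even by the leading-order density profile. Adjusting one initial phase produces $\gamma=1/3$, $\gamma=1/2$, or any other value in $(0,1]$. A universal exponent in this regime can therefore only be a statement about typical initial states, or about still longer times.

The result has clear limits. The nonlinearity must be very large, and the exponent $1/30$ has not been optimized. The growth comes from a vanishing fraction of the norm, which flows into a pedestal that is already weakly populated at $t=0$. We have not treated the Klein–Gordon chain. The behaviour of $m_2$ for typical packets, at fixed $\beta$ and as $t\to\infty$, is not determined by our theorem.

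## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] S. Jitomirskaya, Ann. of Math. **150**, 1159 (1999).

[3] A. S. Pikovsky and D. L. Shepelyansky, Phys. Rev. Lett. **100**, 094101 (2008).

[4] S. Flach, D. O. Krimer and Ch. Skokos, Phys. Rev. Lett. **102**, 024101 (2009).

[5] M. Larcher, T. V. Laptyeva, J. D. Bodyfelt, F. Dalfovo, M. Modugno and S. Flach, *Subdiffusion of nonlinear waves in quasiperiodic potentials*, New J. Phys. **14**, 103036 (2012).

[6] E. Lucioni *et al.*, Phys. Rev. Lett. **106**, 230403 (2011).

[7] G. Kopidakis, S. Komineas, S. Flach and S. Aubry, Phys. Rev. Lett. **100**, 084103 (2008).

[8] W.-M. Wang and Z. Zhang, J. Stat. Phys. **134**, 953 (2009).

[9] H. Cong, Y. Shi and W.-M. Wang, arXiv:2309.15706.

[10] L. Mi, Y. Sun, P. Wang and J. Zhao, arXiv:2612.26818.

[11] W. De Roeck, L. Giacomin, A. Hannani and F. Huveneers, arXiv:2502.02344.

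[12] V. I. Arnold, Sov. Math. Dokl. **5**, 581 (1964).

[13] G. M. Zaslavsky and N. N. Filonenko, Sov. Phys. JETP **27**, 851 (1968).

[14] D. Treschev, Nonlinearity **17**, 1803 (2004).

[15] D. M. Basko, Ann. Phys. **326**, 1577 (2011).

[16] V. Kaloshin, M. Levi and M. Saprykina, arXiv:1104.0580.

[17] F. Giuliani and M. Guardia, arXiv:2204.10602.

[18] N. Brännström and V. Gelfreich, arXiv:0710.1576.

[19] I. Daubechies and R. DeVore, Ann. of Math. **158**, 679 (2003).
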